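# One Comparison Argument for the Characterizations of PJR+ and EJR+

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Peters (2026) characterized PJR+ and EJR+, two proportionality notions of approval-based multiwinner voting. Each notion is the coarsest one satisfying a first list of axioms, the finest one satisfying a second list, and the only one satisfying a combination of the two. Their proof uses four separate arguments, one per notion and direction. We replace these by a single argument that mentions neither PJR+ nor EJR+. It shows directly that any notion satisfying the first list refines any notion satisfying the second. Substituting PJR+ or EJR+ on either side of this inclusion gives all the characterizations at full strength. The proof relies on no earlier result, and it also covers the Droop quota, as Dong and Peters suspected their results would.

## 1 Introduction

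In *multiwinner voting*, an electorate chooses a committee of a prescribed size, for example a council or a shortlist. Such a committee is often expected to be *proportional*: a large group of like-minded voters should receive a correspondingly large share of the seats. We consider this goal for approval ballots, where every voter names the candidates she finds acceptable (Lackner and Skowron, 2023).

If the candidates are divided into parties and every voter backs one party, there is a standard minimum requirement, called *lower quota*: each party receives its share of the seats, rounded down. For arbitrary ballots, many competing *proportionality notions* extend this requirement. Two prominent ones are PJR+ and EJR+ (Brill and Peters, 2023), which protect every large group that agrees on an unelected candidate.

Dong and Peters (2026) explained what singles out these two notions. They introduced two kinds of axioms. The first kind lists changes to an election under which an accepted committee stays accepted. The second kind lists changes under which a group of voters that witnesses a rejection continues to do so. The first kind forces a notion to refine PJR+ or EJR+, and the second forces it to coarsen them. The four resulting inclusions are proved one at a time. This raises a question: is there one reason for all four?

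### 1.1 Our Contribution

We show that there is. Instead of comparing an unknown notion with PJR+ or EJR+, we compare two unknown notions with each other: a notion $f$ satisfying the axioms of the first kind, and a notion $g$ satisfying those of the second. We prove that $f$ refines $g$ (Theorem 2). The proof follows a rejected committee $W$ along a single chain,

$$W\notin g(\mathcal I)\ \Longrightarrow\ W\notin \mathrm{LQ}(\mathcal J)\ \Longrightarrow\ W\notin \mathrm{LQ}(\mathcal J')\ \Longrightarrow\ W\notin f(\mathcal I),$$

where $\mathcal J$ is a party-list instance, $\mathcal J'$ is a restriction of it, and $\mathrm{LQ}$ denotes lower quota. Since PJR+ and EJR+ satisfy the axioms of both kinds (Proposition 3), each can serve as $f$ or as $g$. This yields all the characterizations (Theorem 4).

The proof is simpler than the original in three respects.

- One argument with one party-list construction replaces four arguments with three such constructions.
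- The argument never establishes or applies PJR+ or EJR+, and it invokes each axiom in just one step.
- The EJR+ case needs no detour through PJR+ and no ordering of the elected candidates. It differs from the PJR+ case only in the choice of one ballot and in one swap step.

### 1.2 Related Work

**Proportionality Notions.** Aziz et al. (2017) introduced extended justified representation (EJR), and Sánchez-Fernández et al. (2017) introduced proportional justified representation (PJR). Brill and Peters (2023) strengthened them to EJR+ and PJR+, the latter being the approval case of a notion of Aziz and Lee (2021). Brill et al. (2018) studied lower quota for approval-based rules. Casey and Elkind (2025) developed Droop-quota versions of these notions.

**Characterizations of Proportionality Notions.** The closest work is that of Dong and Peters (2026). The axioms, Theorem 4, and the supporting facts in Lemma 1 and Proposition 3 are theirs, and we reprove these statements here. Also theirs is the device of giving a group one common ballot while everybody else approves the remaining winners. Our observation is that the instance needed for refinement can be taken to be a restriction of the instance needed for coarsening, so both directions fit into one chain. Theorem 2 can be deduced from their results. The point is that it is quicker to prove it directly and deduce their results from it.

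Boehmer et al. (2026) adapt the original refinement argument to candidates with quality scores. Teh (2026) shows that the stronger notion FJR+ violates the monotonicity axiom. We know of no other proof of the characterizations.

**Comparison Arguments in Axiomatics.** The form of Theorem 2 is modeled on the Elevator Lemma of resource allocation (see Thomson, 2011). That lemma lifts an inclusion between a consistent solution and a conversely consistent one from two-agent problems to all problems. We borrow the pattern but do not use the lemma.

## 2 Approval-Based Multiwinner Voting

### 2.1 Notation and Definitions

An *instance* $\mathcal I=(N,A,C,k)$ consists of a set $N$ of $n\ge1$ voters, a finite set $C$ of candidates, a ballot $A_i\subseteq C$ for each $i\in N$, and an integer $k$ with $1\le k\le|C|$. A *committee* is a set $W\subseteq C$ of size $k$. Its members are *winners*, and all other candidates are *losers*. To *delete* a loser is to remove it from $C$ and from all ballots.

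A *group* is a nonempty set of voters. A *common loser* of a group is a loser approved by all its members. For $S\subseteq N$, we put
$$q(S)=\lfloor k|S|/n\rfloor\in\{0,\dots,k\}.$$

A *proportionality notion* $f$ assigns to each instance a possibly empty set $f(\mathcal I)$ of committees. It *accepts* these and *rejects* the others. We write $f\subseteq g$ if $f(\mathcal I)\subseteq g(\mathcal I)$ for all $\mathcal I$, and then call $f$ *finer* and $g$ *coarser*.

In a *party-list instance*, $C$ is partitioned into nonempty *parties* and every ballot equals a party. A party may have no supporters. The set $\mathrm{LQ}(\mathcal I)$ consists of the committees $W$ with $|P\cap W|\ge\min(|P|,q(N_P))$ for each party $P$, where $N_P$ is the set of its supporters. Thus $W\notin\mathrm{LQ}(\mathcal I)$ exactly if some party $P$ is *short*, meaning that
$$P\text{ contains a loser}\qquad\text{and}\qquad |P\cap W|<q(N_P).$$

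### 2.2 Proportionality Notions

The two notions measure the representation of a group $S$ on different ballots. The *pooled ballot* of $S$ is $\bigcup_{i\in S}A_i$. A *best ballot* of $S$ is a ballot $A_j$, $j\in S$, with the largest number of winners.

**Definition 1 (PJR+ and EJR+).** Let $r(S)$ be the number of winners on the pooled ballot of $S$ (for PJR+) or on a best ballot of $S$ (for EJR+). A group $S$ is *violating* if it has a common loser and $r(S)<q(S)$. The notion accepts $W$ if no group is violating.

The usual definition demands $r(S)\ge\ell$ for every $\ell\in\{1,\dots,k\}$ and every group $S$ with a common loser and $|S|\ge\ell n/k$. This is the same condition, because $|S|\ge \ell n/k$ is equivalent to $\ell\le q(S)$.

## 3 Axioms for Proportionality Notions

This section states the axioms of Dong and Peters (2026). The first two fix what a notion does on party lists.

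**Definition 2 (Lower Quota).** A notion $f$ satisfies *lower quota* if $f(\mathcal I)\subseteq\mathrm{LQ}(\mathcal I)$ for all party-list instances $\mathcal I$. It is a *lower quota extension* if equality holds for all of them.

### 3.1 Axioms that Preserve Acceptance

The next four axioms each describe a change that should give nobody a new reason to complain.

**Definition 3.** A notion $f$ satisfies one of the following axioms if every accepted committee $W$ remains accepted after the corresponding change.

- *Independence of losers:* a loser is deleted.
- *Robustness to fully satisfied voters:* some voters $i$ replace $A_i$ by a subset of $A_i\cap W$.
- *Monotonicity:* some voters add winners to their ballots.
- *Independence of approval swaps:* some voters replace the winners on their ballots by equally many winners.

### 3.2 Witness-Based Proportionality

A rejection can be explained by pointing to an underrepresented group. Such an explanation should depend only on that group's ballots.

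**Definition 4 (Witness Functions).** Let $S$ be a group and $W$ a committee in $\mathcal I$, and let $\hat S,\hat W$ be such objects in an instance $\hat{\mathcal I}$ with the same $n$ and $k$. A *local embedding* of $(S,W)$ into $(\hat S,\hat W)$ consists of a bijection $\pi\colon S\to\hat S$ and an injection
$$\varphi\colon W\cup\bigcup_{i\in S}A_i\ \longrightarrow\ \hat W\cup\bigcup_{i\in\hat S}\hat A_i$$
such that $\varphi(W)=\hat W$ and $c\in A_i\iff\varphi(c)\in\hat A_{\pi(i)}$ for all $i\in S$ and all $c$ in the domain of $\varphi$.

A *witness function* of a notion $g$ assigns to each pair $(\mathcal I,W)$ a set $w(\mathcal I,W)$ of groups, called *witnesses*, such that

1. $g$ rejects $W$ if and only if there is a witness, and
2. local embeddings map witnesses to witnesses.

Taking $\pi$ and $\varphi$ to be identity maps shows that a witness stays a witness when voters outside it change their ballots, and also when a deleted loser is restored. We call this *locality*.

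**Definition 5.** A witness function

- is *cohesiveness-based* if every witness has a common loser;
- is *merge-proof* if a witness stays a witness when its members add candidates from its pooled ballot to their own ballots;
- satisfies *individual discontentment* if a witness stays a witness when all its members adopt the ballot of any one member.

Two of the axioms in Definition 3 follow from the first of these properties.

**Lemma 1.** *A notion with a cohesiveness-based witness function satisfies independence of losers and robustness to fully satisfied voters.*

*Proof.* Suppose that $W$ is rejected after one of the two changes, and let $S$ be a witness in the changed instance. If a loser was deleted, locality makes $S$ a witness in the original instance. If some ballots were shrunk to subsets of $W$, none of them belongs to a member of $S$, since these voters still approve a loser. So locality applies again. In both cases $W$ was rejected before the change. ∎

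## 4 Characterizing PJR+ and EJR+

### 4.1 Comparing Two Notions

We now compare the two kinds of axioms directly.

**Theorem 2 (Comparison).** *Let $f$ satisfy lower quota, independence of losers, robustness to fully satisfied voters, and monotonicity. Let $g$ be a lower quota extension with a cohesiveness-based witness function $w$. Suppose that*

- **(P)** *$w$ is merge-proof, or*
- **(E)** *$w$ satisfies individual discontentment and $f$ satisfies independence of approval swaps.*

*Then $f\subseteq g$.*

*Proof.* Let $W\notin g(\mathcal I)$. Choose a witness $S$ and a common loser $c$ of $S$. Let $P$ be the pooled ballot of $S$ in case (P), and a best ballot of $S$ in case (E). In both cases $c\in P$.

Obtain $\mathcal J$ from $\mathcal I$ by letting the members of $S$ vote $P$ and all other voters vote $W\setminus P$ (or $P$, should $W\setminus P$ be empty). This is a party-list instance whose parties are the nonempty sets among $P$, $W\setminus P$, and $C\setminus(P\cup W)$.

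**Part 1: $P$ is short.** By merge-proofness or individual discontentment, $S$ stays a witness when its members switch to $P$. By locality, it stays one when the other voters switch as well. Hence $W\notin g(\mathcal J)=\mathrm{LQ}(\mathcal J)$, and some party is short. This party must be $P$, since $W\setminus P$ has no loser and $C\setminus(P\cup W)$ has no supporter. In particular $|P\cap W|<k$, so the voters outside $S$ do vote $W\setminus P$.

**Part 2: $f$ rejects $W$.** Let $\mathcal J'$ be $\mathcal J$ with all losers except $c$ deleted. The party $P$ keeps its supporters, its winners, and a loser, so it is still short. Thus $W\notin f(\mathcal J')$ by lower quota. But $\mathcal J'$ is reached from $\mathcal I$ by changes under which $f$ preserves acceptance:

1. Delete all losers except $c$ *(independence of losers)*.
2. Empty the ballots outside $S$ *(robustness to fully satisfied voters)*.
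3. In case (E), let each member of $S$ swap her winners for equally many winners in $P$ *(independence of approval swaps)*. This is possible because $P$ is a best ballot. In case (P), her winners already lie in $P$.
4. Add winners until $S$ votes $(P\cap W)\cup\{c\}$ and all other voters vote $W\setminus P$ *(monotonicity)*.

Therefore $W\notin f(\mathcal I)$. ∎

**Example 1.** Let $n=k=4$ and $W=\{a_1,a_2,a_3,a_4\}$, with losers $c$ and $d$. Suppose that $S=\{1,2,3\}$ is a witness in the instance $\mathcal I$ below. In case (P), the proof builds the other two rows.

| | Voter 1 | Voter 2 | Voter 3 | Voter 4 |
|---|---|---|---|---|
| $\mathcal I$ | $a_1,c$ | $a_2,c,d$ | $c$ | $a_1,a_3,d$ |
| $\mathcal J$ | $a_1,a_2,c,d$ | $a_1,a_2,c,d$ | $a_1,a_2,c,d$ | $a_3,a_4$ |
| $\mathcal J'$ | $a_1,a_2,c$ | $a_1,a_2,c$ | $a_1,a_2,c$ | $a_3,a_4$ |

The axioms for $g$ lead from $\mathcal I$ to $\mathcal J$, and those for $f$ lead from $\mathcal I$ to $\mathcal J'$. Lower quota does not distinguish the two: in both, the party of $S$ is owed three seats and holds two.

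### 4.2 The Characterizations

It remains to check that the two notions fit on both sides of Theorem 2.

**Proposition 3.** *PJR+ and EJR+ are lower quota extensions that satisfy independence of losers, robustness to fully satisfied voters, and monotonicity. For each, the violating groups form a cohesiveness-based witness function. This function is merge-proof for PJR+. For EJR+ it satisfies individual discontentment, and EJR+ also satisfies independence of approval swaps.*

*Proof.* In a party-list instance, a group has a common loser exactly if it is contained in $N_P$ for a party $P$ with a loser. Such a group has $r(S)=|P\cap W|$, and $q(S)$ is largest for $S=N_P$. So a violating group exists exactly if some party is short.

Adding approvals for winners leaves each group's common losers unchanged and does not lower $r$. For EJR+, the same holds for swaps. Hence these changes create no violating group.

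A local embedding preserves $q$ and $r$, and it maps common losers to common losers. So the violating groups form a cohesiveness-based witness function, and Lemma 1 gives independence of losers and robustness to fully satisfied voters.

Finally, neither merging nor adopting a member's ballot removes a common loser. Merging leaves the pooled ballot unchanged, and adopting a member's ballot does not raise the number of winners on a best ballot. So a violating group stays violating under the first change for PJR+ and under the second for EJR+. ∎

All the characterizations now follow by substitution.

**Theorem 4 (Dong and Peters, 2026).**

**(a)** *PJR+ is the coarsest notion satisfying lower quota, independence of losers, robustness to fully satisfied voters, and monotonicity. EJR+ is the coarsest notion satisfying these axioms and independence of approval swaps.*

**(b)** *PJR+ is the finest lower quota extension with a cohesiveness-based, merge-proof witness function. EJR+ is the finest lower quota extension with a cohesiveness-based witness function satisfying individual discontentment.*

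**(c)** *PJR+ is the only lower quota extension that satisfies monotonicity and has a cohesiveness-based, merge-proof witness function. EJR+ is the only lower quota extension that satisfies monotonicity and independence of approval swaps and has a cohesiveness-based witness function satisfying individual discontentment.*

*Proof.* Let $X$ be PJR+ or EJR+. By Proposition 3, $X$ has all the properties listed for it. Apply Theorem 2, using case (P) for PJR+ and case (E) for EJR+. Taking $g=X$ gives (a), and taking $f=X$ gives (b). By Lemma 1, a notion as in (c) has the properties in both (a) and (b), so it equals $X$. ∎

**Remark.** A reader interested only in the best-known inclusion, $f\subseteq\text{PJR+}$ in (a), can skip witness functions altogether, because Part 2 suffices. Let $S$ be a violating group with common loser $c$, and let $T$ be the set of winners on its pooled ballot, so that $|T|<q(S)\le k$. Delete the other losers, empty the ballots outside $S$, and add winners until $S$ votes $T\cup\{c\}$ and everybody else votes $W\setminus T$. The party $T\cup\{c\}$ is short. So $f$ rejects $W$ in this instance, and hence in the original one.

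Dong and Peters suspected that their results carry over to the Droop quota, under which a group deserves $\ell$ seats if $|S|>\ell n/(k+1)$. This needs no further work.

**Corollary 5.** *Theorem 4 holds for Droop-PJR+ and Droop-EJR+ when lower quota is defined by the Droop quota as well.*

*Proof.* The Droop versions arise by putting $q(S)=\lceil (k+1)|S|/n\rceil-1$ for $S\neq\emptyset$ and $q(\emptyset)=0$. The proofs above use only that $q(S)\in\{0,\dots,k\}$ is determined by $n$, $k$, and $|S|$, is nondecreasing in $|S|$, and vanishes on the empty set. All of this remains true. ∎

## 5 Discussion, Limitations, and Future Work

We derived the refinement, coarsening, and exact characterizations of PJR+ and EJR+ from one comparison between two arbitrary notions. The original proofs are already elementary. The gain lies in needing one such argument where there were four, and in seeing why the two kinds of axioms meet: they lead to party-list instances that differ only in losers that lower quota ignores.

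We have not revisited the examples with which Dong and Peters show that their axioms are independent, and our proofs do not use them. Our argument also shares the main limitation of theirs, since it needs a single loser approved by the whole witness. It therefore does not characterize notions such as the core or the sub-core, where different voters may point to different losers. A comparison theorem for those notions would presumably need a richer class of test instances than party lists.
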